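\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\title{Short Proofs for Rowmotion Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

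\begin{abstract}
Defant, Li, and Nestoridi randomized rowmotion in two settings: families of sets, where they obtained \emph{toggle Markov chains}, and semidistrim lattices. We give short proofs of their main theorems in both settings. For toggle Markov chains, the stationary distribution and the criterion for irreducibility can both be read off from a single $2\times 2$ matrix.

For a semidistrim lattice, we prove irreducibility by finding, for each element $u$, a permutation of the interval $[u,\hat 1]$ that follows transitions of the chain and sends $u$ to $\hat 1$. The original proof is an induction resting on the difficult theorem that intervals of semidistrim lattices are semidistrim. Ours uses neither induction nor that theorem, and it cites only the facts needed to define the chain.

We also recover the cutoff estimates for Boolean lattices from a computation with independent coins.
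\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Distributive Lattices}
Write $J(P)$ for the lattice of order ideals of a finite poset $P$. For $S\subseteq P$, write $\max(S)$ for its set of maximal elements and $\nabla(S)$ for the upper set that it generates. The permutation $I\mapsto P\setminus\nabla(\max(I))$ of $J(P)$ is called \dfn{rowmotion}; see \cite{ThomasWilliams} for its history. Defant, Li, and Nestoridi \cite{DLN} attached a probability $p_x$ to every $x\in P$ and turned rowmotion into a Markov chain $\bM_{J(P)}$. From the state $I$, this chain keeps each $x\in\max(I)$ independently with probability $p_x$ and moves to $P\setminus\nabla(S)$, where $S$ is the set of kept elements.

When all $p_x$ lie in $(0,1)$, they showed that $\bM_{J(P)}$ is irreducible and that its stationary distribution is proportional to $\prod_{x\in I}p_x^{-1}$. Their three main theorems, which are \cref{thm:irreducible,thm:stationary,thm:semidistrim} below, extend these facts in two directions. Our aim is to give simpler proofs of all three in their full generality.

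\subsection{Toggle Markov Chains}
Now let $P$ be any set with $n\geq 1$ elements, listed in a fixed order ${\bf x}=(x_1,\ldots,x_n)$, and let $\KK$ be a nonempty family of subsets of $P$. Following Striker \cite{Striker}, the \dfn{toggle} $\tau_x$ is the involution of $\KK$ that replaces $A$ with $A\triangle\{x\}$ if the latter set is in $\KK$ and fixes $A$ if it is not. The \dfn{random toggle} $\widetilde\tau_x$ applies $\tau_x$ with probability $1$ when $x\notin A$ and with probability $p_x$ when $x\in A$; the rest of the time it does nothing. One step of the \dfn{toggle Markov chain} $\TT(\KK,{\bf x})$ performs $\widetilde\tau_{x_1},\ldots,\widetilde\tau_{x_n}$ in succession, with independent randomness.

Let $\HH^P\vert_\KK$ be the graph on $\KK$ in which two sets are joined when they differ in exactly one element.

\begin{theorem}[{\cite[Theorem~1.3]{DLN}}]\label{thm:irreducible}
If all $p_x$ lie in $(0,1)$, then $\TT(\KK,{\bf x})$ is irreducible exactly when $\HH^P\vert_\KK$ is connected.
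\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{DLN}}]\label{thm:stationary}
If all $p_x$ lie in $(0,1]$, then the probability distribution on $\KK$ proportional to
\[\mu(A)=\prod_{x\in A}p_x^{-1}\]
is stationary for $\TT(\KK,{\bf x})$. When the chain is irreducible, it is the only stationary distribution.
\end{theorem}

In \cite{DLN}, the first theorem is proved by induction on $n$, with a further argument to link components through the empty set. The second is proved by parametrizing all predecessors of a state. We instead look at one random toggle at a time. It preserves $\mu$, and it strictly increases the total weight of the collection of possible states unless that collection is already invariant under the toggle. This proves both theorems, and it gives aperiodicity as well.

A random toggle is a Metropolis update \cite{Metropolis} for $\mu$, so $\TT(\KK,{\bf x})$ is a systematic scan Metropolis chain. Diaconis and Ram \cite{DiaconisRam} used the same update rule on Coxeter groups, and our proof of \cref{thm:stationary} is the standard argument for such scans \cite[Sections~2b and~2c]{DiaconisRam}. Irreducibility of a scan is not automatic. Br\"ugge, Fischer, and Igel \cite{BFI} proved it for positive measures on the full hypercube in which adjacent states have different weights, which covers the case $\KK=2^P$. They too derive a contradiction from strict inequalities between weights, but they do so through an induction on auxiliary digraphs, and they use the fact that every coordinate can always be flipped. For an analytic comparison of systematic and random scans by means of spectral gaps, see Kwon, Jones, and Qin \cite{KJQ}.

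\subsection{Mixing Times}
The article \cite{DLN} also establishes cutoff for Boolean lattices by diagonalizing the transition matrix. In this case the elements of $P$ evolve independently, so the usual estimates for product measures (see \cite{LevinPeres}) apply directly. We check that they give exactly the same bounds. Diaconis and Ram analyzed closely related scans of the hypercube in \cite[Section~5]{DiaconisRam}.

\begin{theorem}[{\cite[Theorem~1.6]{DLN}}]\label{thm:cutoff}
Suppose $P$ is an antichain of size $n$ and every $p_x$ equals $p\in(0,1)$. For an integer $t\geq0$, let $d(t)$ be the largest total variation distance, over all starting states, between the law of $\bM_{J(P)}$ at time $t$ and its stationary distribution.
\begin{enumerate}
\item If $t=\frac12\log_{1/p}n+c$ with $c>\frac12$, then $d(t)\leq\frac12\bigl(e^{p^{2c-1}}-1\bigr)^{1/2}$.
\item If $t=\frac12\log_{1/p}n-c$ with $0<c<\frac12\log_{1/p}n$, then $d(t)\geq 1-4p^{2c+1}-4p^{2c}$.
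\end{enumerate}
\end{theorem}

\subsection{Semidistrim Lattices}
Rowmotion was extended to semidistributive lattices by Barnard \cite{Barnard} and to trim lattices by Thomas and Williams \cite{ThomasWilliams}. Defant and Williams \cite{Semidistrim} united these two families under the name \emph{semidistrim}. Each edge in the Hasse diagram of a semidistrim lattice $L$ is labeled by a join-irreducible element, so each $w\in L$ has a set $\DD(w)$ of labels just below it and a set $\UU(w)$ of labels just above it. From the state $w$, the chain $\bM_L$ keeps each $j\in\DD(w)$ with probability $p_j$ and moves to the element whose upward labels are the kept ones. Precise definitions appear in \cref{sec:semidistrim}.

\begin{theorem}[{\cite[Theorem~1.7]{DLN}}]\label{thm:semidistrim}
If $L$ is semidistrim and all $p_j$ lie in $(0,1)$, then $\bM_L$ is irreducible.
\end{theorem}

This is the deepest of the results above. Its proof in \cite{DLN}, the only one we know of, is an induction over the intervals $[u,\hat 1]$. That induction needs to know that intervals are semidistrim and that their pairings and edge labels are compatible with those of $L$ \cite[Theorem~7.8 and Corollaries~7.9 and~7.10]{Semidistrim}. From \cite{DLN} we keep the ideas of looking at $[u,\hat 1]$ and of traveling around a cycle of a permutation. The new point is that the permutation can be written down using the labels of $L$ alone, and that its injectivity takes a few lines to check. No structure theory for intervals is needed.

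\medskip

\cref{sec:prelim} fixes terminology. We prove \cref{thm:irreducible,thm:stationary} in \cref{sec:toggle}, \cref{thm:semidistrim} in \cref{sec:semidistrim}, and \cref{thm:cutoff} in \cref{sec:mixing}. \cref{sec:future} raises two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Chains}
All state spaces are finite. We write $s\to s'$, and call this an \dfn{arrow}, if the chain can move from $s$ to $s'$ in one step with positive probability. A chain is \dfn{irreducible} if arrows lead from every state to every other state. A distribution $\pi$, viewed as a row vector, is \dfn{stationary} for the transition matrix $Q$ if $\pi Q=\pi$. An irreducible chain has exactly one stationary distribution \cite[Chapter~1]{LevinPeres}. The \dfn{total variation distance} between two distributions is $\dTV(\nu,\pi)=\max_E|\nu(E)-\pi(E)|=\frac12\sum_s|\nu(s)-\pi(s)|$.

\subsection{Posets}
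All posets are finite, and $y\lessdot z$ means that $z$ covers $y$. A lattice has a bottom element $\hat 0$ and a top element $\hat 1$, and the empty join is $\hat 0$. An element $j$ is \dfn{join-irreducible} if it has exactly one lower cover $j_*$, and an element $m$ is \dfn{meet-irreducible} if it has exactly one upper cover $m^*$. These elements of a lattice $L$ form the sets $\JJ_L$ and $\MM_L$, respectively.

\section{Irreducibility and Stationary Distributions of Toggle Markov Chains}\label{sec:toggle}

Fix $x\in P$. The random toggle $\widetilde\tau_x$ acts separately on each orbit of $\tau_x$. An orbit is either a fixed point or a pair $\{B,B'\}$ with $x\notin B$ and $B'=B\cup\{x\}$, and these pairs, as $x$ varies, are the edges of $\HH^P\vert_\KK$. On such a pair, taken in the order $B,B'$, the weights and the transition matrix of $\widetilde\tau_x$ are
\begin{equation}\label{eq:block}
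\mu(B)\begin{pmatrix}1&p_x^{-1}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\ p_x&1-p_x\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of \cref{thm:stationary}]
The row vector in \eqref{eq:block} is fixed by the matrix in \eqref{eq:block}. Hence every random toggle preserves $\mu$, and so does their composition.
\end{proof}

For $\CC\subseteq\KK$, put $\mu(\CC)=\sum_{A\in\CC}\mu(A)$, and let $N_x(\CC)$ be the collection of sets that $\widetilde\tau_x$ can produce with positive probability from a member of $\CC$.

\begin{lemma}\label{lem:growth}
Assume that all of the probabilities lie in $(0,1)$. If $\tau_x(\CC)=\CC$, then $N_x(\CC)=\CC$. Otherwise, $\mu(N_x(\CC))>\mu(\CC)$.
\end{lemma}

\begin{proof}
If $\CC$ contains all or none of an orbit of $\tau_x$, then so does $N_x(\CC)$, respectively. On any other orbit, \eqref{eq:block} shows that $N_x$ turns $\{B\}$ into $\{B'\}$ or turns $\{B'\}$ into $\{B,B'\}$. Both changes increase the weight because $0<\mu(B)<\mu(B')$.
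\end{proof}

\begin{proof}[Proof of \cref{thm:irreducible}]
A toggle never leaves a component of $\HH^P\vert_\KK$, so connectedness is necessary. Suppose the graph is connected. Start the chain at any $A\in\KK$, and let $\CC_k$ be the collection of possible states after $k$ random toggles. Thus $\CC_0=\{A\}$ and $\CC_k=N_{x_k}(\CC_{k-1})$, where the subscript of $x_k$ is read modulo $n$. By \cref{lem:growth}, the numbers $\mu(\CC_k)$ weakly increase. They take finitely many values, so they are eventually constant. From then on, by the same lemma, $\CC_k$ is one fixed nonempty collection that is invariant under every toggle. By connectedness, this collection is $\KK$.
\end{proof}

The proof shows that every state has positive probability at all sufficiently large times, so the chain is also aperiodic. For completeness, we explain how to specialize to order ideals. The argument is a randomized form of the toggle description of rowmotion due to Cameron and Fon-Der-Flaass \cite{CF}.

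\begin{corollary}[\cite{DLN}]\label{cor:distributive}
If $P$ is a poset and all $p_x$ lie in $(0,1)$, then $\bM_{J(P)}$ is irreducible, and its stationary distribution is proportional to $\mu$.
\end{corollary}

\begin{proof}
The graph $\HH^P\vert_{J(P)}$ is connected, since any ideal can be emptied by deleting maximal elements one at a time. So it suffices to show that $\bM_{J(P)}=\TT(J(P),{\bf x})$ when ${\bf x}$ is a linear extension. Apply one step of the toggle chain to $I$. When $x$ is treated, the elements above it have not been touched, and those below it are in their final state. Therefore the set $S$ of deleted elements is a subset of $\max(I)$ that contains each $x\in\max(I)$ independently with probability $p_x$. An element of $I$ survives exactly when it is outside $S$, or equivalently outside $\nabla(S)$. An element not in $I$ is added exactly when everything below it is present, which by induction along ${\bf x}$ happens exactly when it is outside $\nabla(S)$. The new state is thus $P\setminus\nabla(S)$.
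\end{proof}

\section{Semidistrim Lattices}\label{sec:semidistrim}

\subsection{Background}
We recall the definitions of \cite{Semidistrim}. A \dfn{pairing} on a lattice $L$ is a bijection $\kappa\colon\JJ_L\to\MM_L$ with $j\wedge\kappa(j)=j_*$ and $j\vee\kappa(j)=\kappa(j)^*$ for all $j$. In particular,
\begin{equation}\label{eq:kappa}
j\not\leq\kappa(j)\quad\text{for all }j\in\JJ_L.
\end{equation}
Assume that $L$ has exactly one pairing $\kappa$, and put
\[M(u)=\{j\in\JJ_L:u\leq\kappa(j)\}.\]
A set $S\subseteq\JJ_L$ is \dfn{independent} if $j\leq\kappa(j')$ for all distinct $j,j'\in S$. The family $\Ind(L)$ of independent sets is closed under taking subsets.

Such a lattice is \dfn{compatibly dismantlable} if it has one element or is a disjoint union of compatibly dismantlable intervals $[\hat 0,m_0]$ and $[j_0,\hat 1]$ with the following properties.
\begin{itemize}
\item The map $j\mapsto j_0\vee j$ is a bijection $M(j_0)\to\JJ_{[j_0,\hat 1]}$, and the pairing of $[j_0,\hat 1]$ sends $j_0\vee j$ to $\kappa(j)$.
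\item The map $j\mapsto m_0\wedge\kappa(j)$ is a bijection $\{j\in\JJ_L:j\leq m_0\}\to\MM_{[\hat 0,m_0]}$, and it is the pairing of $[\hat 0,m_0]$.
\end{itemize}
In a compatibly dismantlable lattice, each cover $y\lessdot z$ has a unique \dfn{label} $j_{yz}\in\JJ_L$ satisfying
\begin{equation}\label{eq:label}
j_{yz}\leq z\qquad\text{and}\qquad y\leq\kappa(j_{yz})
\end{equation}
\cite[Proposition~5.3]{Semidistrim}. Set $\DD(w)=\{j_{yw}:y\lessdot w\}$ and $\UU(w)=\{j_{wz}:w\lessdot z\}$. A compatibly dismantlable lattice is \dfn{semidistrim} if all of these sets are independent. In that case, $\UU\colon L\to\Ind(L)$ is a bijection \cite[Theorem~6.4]{Semidistrim}, and rowmotion is $\UU^{-1}\circ\DD$.

\subsection{Rowmotion Markov Chains on Semidistrim Lattices}
Let $L$ be semidistrim, and choose $p_j\in(0,1)$ for each $j\in\JJ_L$. From the state $w\in L$, the \dfn{rowmotion Markov chain} $\bM_L$ forms a subset $S\subseteq\DD(w)$ by keeping each $j$ independently with probability $p_j$, and it moves to $\UU^{-1}(S)$. Its arrows are therefore
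\begin{equation}\label{eq:arrows}
w\to\UU^{-1}(S)\quad\text{for }w\in L\text{ and }S\subseteq\DD(w).
\end{equation}
The two results just quoted from \cite{Semidistrim} are the ones that make this definition meaningful. In what follows, we use only \eqref{eq:kappa}, \eqref{eq:label}, and \eqref{eq:arrows}.

\subsection{Irreducibility}
The next lemma is a version, relative to an arbitrary element $u$, of the identities $w=\bigvee\DD(w)=\bigwedge\kappa(\UU(w))$ from \cite[Theorem~5.6]{Semidistrim}. We prove it directly.

\begin{lemma}\label{lem:labels}
Let $u,v,w\in L$.
\begin{enumerate}
\item If $u\leq w$, then $w=u\vee\bigvee(\DD(w)\cap M(u))$.
\item If $\UU(v)\subseteq M(u)$, then $u\leq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the right-hand side $z$. By \eqref{eq:label}, we have $z\leq w$. If $z<w$, choose $y$ with $z\leq y\lessdot w$, and let $j=j_{yw}$. Then $u\leq z\leq y\leq\kappa(j)$, so $j\in\DD(w)\cap M(u)$. This gives $j\leq z\leq\kappa(j)$, contradicting \eqref{eq:kappa}.

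(2) If $u\not\leq v$, choose $z$ with $v\lessdot z\leq u\vee v$, and let $j=j_{vz}$. Then $\kappa(j)$ lies above $u$ by hypothesis and above $v$ by \eqref{eq:label}. This gives $j\leq z\leq u\vee v\leq\kappa(j)$, again contradicting \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of \cref{thm:semidistrim}]
Fix $u\in L$. For $w\in[u,\hat 1]$, define
\[\rho_u(w)=\UU^{-1}\bigl(\DD(w)\cap M(u)\bigr).\]
By \eqref{eq:arrows}, there is an arrow $w\to\rho_u(w)$. Part~(2) of \cref{lem:labels} says that $\rho_u$ maps $[u,\hat 1]$ into itself, and part~(1) recovers $w$ from $\rho_u(w)$. Hence $\rho_u$ is a permutation of $[u,\hat 1]$. Any $j\in\DD(u)\cap M(u)$ would satisfy $j\leq u\leq\kappa(j)$, so this intersection is empty and $\rho_u(u)=\UU^{-1}(\emptyset)=\hat 1$. Thus $u$ and $\hat 1$ lie on one cycle of $\rho_u$, and arrows lead from each of them to the other. Since $u$ was arbitrary, $\bM_L$ is irreducible.
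\end{proof}

\begin{example}
Let $L$ be the pentagon with maximal chains $\hat 0\lessdot a\lessdot b\lessdot\hat 1$ and $\hat 0\lessdot c\lessdot\hat 1$. Here $\kappa(a)=c$, $\kappa(b)=a$, and $\kappa(c)=b$. Read from the bottom, the labels are $a,b,c$ on the first chain and $c,a$ on the second. Rowmotion swaps $\hat 0$ and $\hat 1$, so it never leads from $\hat 1$ to $a$. Keeping only the labels in $M(a)=\{b,c\}$ produces the cycle $\hat 1\to b\to a\to\hat 1$ of $\rho_a$.
\end{example}

\begin{remark}
The results of \cite[Section~7]{Semidistrim} identify $\rho_u$ with rowmotion on the semidistrim lattice $[u,\hat 1]$. The proof above is short because it never needs this identification.
\end{remark}

\section{Mixing Times}\label{sec:mixing}

\begin{proof}[Proof of \cref{thm:cutoff}]
In one step, each absent element of $P$ becomes present, and each present element independently becomes absent with probability $p$. From a fixed starting state, the law $\nu$ at time $t$ is therefore a product measure. So is the stationary distribution $\pi$, under which each element is absent with probability $q=p/(1+p)$. Let $a_x(t)$ be the probability that $x$ is absent at time $t$. Since $a_x(t+1)=p(1-a_x(t))$, we have
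\[a_x(t)-q=(-p)^t(a_x(0)-q),\qquad\text{where }|a_x(0)-q|\leq\frac1{1+p}.\]

(1) Note that $q(1-q)=p/(1+p)^2$. The Cauchy--Schwarz inequality gives
\[4\dTV(\nu,\pi)^2\leq\sum_{A\subseteq P}\frac{\nu(A)^2}{\pi(A)}-1=\prod_{x\in P}\left(1+\frac{(a_x(t)-q)^2}{q(1-q)}\right)-1\leq e^{np^{2t-1}}-1,\]
and $np^{2t-1}=p^{2c-1}$.

(2) Start from $\emptyset$, and put $s=(-p)^t$. The number $Y$ of absent elements is binomial, with success probability $(p+s)/(1+p)$ under $\nu$ and $q$ under $\pi$. Set $\sigma=\sqrt n/(1+p)$. The two means of $Y$ differ by $\delta=np^t/(1+p)=\sigma p^{-c}$. Its variance is $p\sigma^2$ under $\pi$ and $(p+(1-p)s-s^2)\sigma^2\leq\sigma^2$ under $\nu$. For the event $E=\{|Y-nq|<\delta/2\}$, Chebyshev's inequality yields $\pi(E)\geq 1-4p^{2c+1}$ and $\nu(E)\leq 4p^{2c}$. Subtracting gives the bound.
\end{proof}

\section{Future Directions}\label{sec:future}

\cref{lem:growth} tracks which states are possible and ignores how likely they are. Is there a quantitative version that gives good mixing bounds for the families proposed in \cite[Section~6]{DLN}, such as independent sets of a cycle?

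Our methods do not determine the stationary distribution of $\bM_L$ for a general semidistrim lattice. The permutations $\rho_u$ supply explicit directed cycles through every state. For which lattices can the stationary flow be expressed in terms of these cycles?

\end{document}
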